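\documentclass{siamltex}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Tight Grid-Minor Bounds for Planar Drawings \\ via Lattice
Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Let $G$ be a planar graph that has a polyline grid drawing of area $A$.
We prove that $G$ is a minor of a square grid with $O(A\log^2 A)$
vertices. The best previous bound was $O(A^{3/2})$, and a linear bound
had been conjectured. We also construct graphs that have straight-line
grid drawings of area $A$ and are minors only of grids with
$\Omega(A\log^2 A)$ vertices. Hence the conjecture is false, and the
correct order is $\Theta(A\log^2 A)$. The upper bound rests on a
geometric theorem: in every triangulation of the integer lattice, a ball
of radius $r$ has $\Omega(r^2)$ vertices.
\end{abstract}

\section{Introduction}
This paper compares two ways of placing a planar graph $G$ on a grid. In
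a {\em polyline grid drawing}, the vertices of $G$ are points of
$\mathbb{Z}^2$, and the edges are noncrossing polygonal paths that bend
only at points of $\mathbb{Z}^2$. The drawing is {\em straight-line} if
it has no bends. Its {\em area} is the number of lattice points in the
smallest axis-parallel rectangle that contains it. In a {\em minor
model} of $G$ in a rectangular grid graph, the vertices of $G$ are
disjoint connected sets of grid vertices, called {\em branch sets}, and
the branch sets of adjacent vertices are joined by a grid edge. If such
a model exists, $G$ is a {\em minor} of the grid. A drawing may use
segments of any slope, whereas a model must follow the grid lines. The
problem is to determine how large a grid is needed to turn a drawing of
area $A$ into a model.

Both kinds of placement have been studied extensively in terms of the
number $n$ of vertices. De Fraysseix, Pach and Pollack \cite{FPP90} and
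Schnyder \cite{Schnyder90} gave straight-line drawings of area $O(n^2)$.
Many classes of planar graphs have much smaller drawings; see the survey
of Di Battista and Frati \cite{DF14}. For minors, Robertson, Seymour and
Thomas \cite{RST94} showed that the $2n\times 2n$ grid always suffices.
Biedl, Chambers, Eppstein, de Mesmay and Ophelders \cite{BCEMO19}
compared the height of a model with the height of a drawing. Alam,
Bl\"asius, Rutter, Ueckerdt and Wolff \cite{ABRUW15} represented every
$k$-outerplanar graph by connected sets of $O(kn)$ grid cells in total.
If wires may cross, then planar graphs of maximum degree four have grid
layouts of area\footnote{Logarithms are binary throughout.}
$O(n\log^2 n)$, as shown by Leiserson \cite{Leiserson80} and Valiant
\cite{Valiant81}. Without crossings, nested cycles force area
$\Omega(n^2)$ \cite{Valiant81}.

Much less is known in terms of $A$. Dieng and Gavoille \cite{DG20} proved
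that a graph with a polyline grid drawing of area $A$ is a minor of a
grid with $O(A^{3/2})$ vertices. Gavoille and Hilaire \cite[\S1]{GH23}
cite this as the only known bound and record the conjecture that the
relation is linear.

We settle the problem up to a constant factor. Every graph with a
polyline grid drawing of area $A$ is a minor of a square grid with
$O(A\log^2 A)$ vertices. Conversely, some graphs with straight-line grid
drawings of area $A$ use $\Omega(A\log^2 A)$ vertices in every model,
whatever the shape of the grid. In particular, the conjecture fails. As
a consequence, a planar graph that excludes as a minor a graph with a
drawing of area $A$ has treewidth $O(\sqrt{A}\log A)$, and this bound is
also tight.

The main new tool for the upper bound is that balls grow at least
quadratically in every triangulation of $\mathbb{Z}^2$, however long and
thin its triangles are. This property allows the divide-and-conquer
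method of Leiserson and Valiant to be carried out without crossings. The
division step uses breadth-first trees as in Lipton and Tarjan
\cite{LT79}, and it balances both size and boundary as in Frederickson
\cite{Frederickson87}. The lower bound adds up the lengths of nested
cycles over all scales, in the spirit of Leighton's lower bounds on wire
area \cite{Leighton84}. Its new ingredient is a way to draw many nested
cycles while leaving almost all of the area available for smaller ones.

We prove the growth bound in \S\ref{sec_growth} and use it to construct
models in \S\ref{sec_upper}. The matching lower bound is given in
\S\ref{sec_lower}. Some remaining questions are listed in
\S\ref{sec_open}.

\section{A Growth Bound for Lattice Triangulations}\label{sec_growth}

Throughout this section, $T$ is a locally finite straight-line
triangulation of the plane with vertex set $\mathbb{Z}^2$. By Pick's
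formula, every triangle of $T$ has area $\frac12$. We fix a vertex $o$
and an integer $h\geq 1$. For a vertex $v$, let $u(v)$ be the graph
distance from $o$ to $v$ in $T$. We extend $u$ linearly over each
triangle. Thus $u$ varies by at most $1$ on a triangle.

A {\em form} is a nonzero function $f(x,y)=ax+by$ with integers $a$ and
$b$. It is {\em primitive} if $a$ and $b$ are coprime. Paths in this
section are polygonal and may intersect themselves.

\begin{definition}\rm
The {\em width} of a path $X$ with respect to a form $f$ is
$w_f(X)=\max_X f-\min_X f$. Let $\lambda_1(X)$ be the infimum of $w_f(X)$
over all forms $f$. Let $\lambda_2(X)$ be the infimum of
$\max\{w_f(X),w_g(X)\}$ over all linearly independent forms $f$ and $g$.
\end{definition}

Let $p$ be any point and $f$ any form. The triangles containing $p$ cover
a neighborhood of $p$, so one of them has a vertex at which $f$ exceeds
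$f(p)$. We move straight to that vertex and repeat. The resulting path is
an {\em $f$-climb} from $p$. The form $f$ increases strictly along it and
gains at least $1$ in each step that starts at a vertex. The function $u$
varies by at most $1$ in each step.

\begin{lemma}\label{lem_chord}
Let $X$ be a path on which $u\leq j$. Let $f$ be a form and $\ell$ an
integer with $w_f(X)\leq\ell$. If a point $p$ lies on the segment between
two points $q,q'\in X$ with $f(q)=f(q')$, then $u(p)\leq j+\ell+1$.
\end{lemma}

\begin{proof}
We may assume that $p\notin X$. Take an $f$-climb and a $(-f)$-climb from
$p$, each with $\ell+1$ steps. Their union is an arc on which $f$ is
strictly monotone. This arc crosses the whole strip $|f-f(p)|\leq\ell$
and separates $q$ from $q'$ in it. Since $X$ lies in the strip, $X$ meets
the arc. At a common point, $u$ is at most $j$ and at least
$u(p)-\ell-1$.
\end{proof}

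The next lemma fills a constant fraction of the convex hull of a path. It
uses two classical facts. By John's theorem \cite{John48}, every planar
convex body has an affine image that lies between concentric disks of
radii $1$ and $2$. Also, every lattice in the Euclidean plane has a {\em
reduced} basis, which consists of a shortest nonzero vector and a
shortest vector independent of it; the angle between the two is between
$60^\circ$ and $120^\circ$ \cite{Cassels59}.

\begin{lemma}\label{lem_hull}
Let $X$ be a path on which $u\leq j$, and suppose that $\lambda_2(X)=h$.
Then $u\leq j+14h+1$ on a subset of the convex hull of $X$ whose area is
at least $h\lambda_1(X)/24$.
\end{lemma}

\begin{proof}
If $X$ lies on a line, then $\lambda_1(X)=0$ and the claim is trivial.
Otherwise, choose affine coordinates in which the hull of $X$ lies
between the disks of radii $1$ and $2$ about the origin. Lengths and
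angles in this proof refer to these coordinates. The linear parts of the
forms, together with $0$, are the vectors of a lattice $\Lambda$, and
$2|f|\leq w_f(X)\leq 4|f|$ for each form $f$. Let $f_1,f_2$ be a reduced
basis of $\Lambda$. Then $\lambda_i(X)/4\leq|f_i|\leq\lambda_i(X)/2$ for
$i=1,2$.

Let $B$ be the disk of radius $\frac12$ about the origin. The map
$(f_1,f_2)$ preserves the original area. Hence the original area of $B$
is
\[
\frac{\pi}{4}\,|\det(f_1,f_2)|\ \geq\
\frac{\pi}{4}\cdot\frac{\sqrt3}{2}\cdot\frac{h\lambda_1(X)}{16}\ \geq\
\frac{h\lambda_1(X)}{24}.
\]
It remains to bound $u(p)$ for $p\in B\setminus X$.

Since $X$ is connected, the directions from $p$ to the points of $X$ form
an arc of the circle or the whole circle. For every unit vector $a$, some
$q\in X$ has $\langle q,a\rangle\geq1$. Then
$\langle q-p,a\rangle\geq\frac12$ and $|q-p|\leq\frac52$, so the angle
between $q-p$ and $a$ is at most $\arccos\frac15<79^\circ$. The arc is
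therefore longer than $202^\circ$. Consequently there is a line $N$
through $p$ such that every line through $p$ within $11^\circ$ of $N$
meets $X$ on both sides of $p$.

Every vector is within distance $(|f_1|+|f_2|)/2\leq|f_2|$ of $\Lambda$.
Choose $f\in\Lambda$ within distance $|f_2|$ of a vector of length
$6|f_2|$ perpendicular to $N$. The level line of $f$ through $p$ is
within $\arcsin\frac16<10^\circ$ of $N$, so it meets $X$ on both sides of
$p$. Moreover, $w_f(X)\leq 28|f_2|\leq14h$. Lemma~\ref{lem_chord} now
gives $u(p)\leq j+14h+1$.
\end{proof}

A {\em piece} of a path is a subpath $X$ with $\lambda_2(X)=h$; its ends
need not be vertices. A piece $X$ is {\em flat} if $\lambda_1(X)<h$. In
that case the forms $f$ with $w_f(X)<h$ are all proportional. The
primitive one, which is unique up to sign, is the {\em axis} of $X$. The
width of $X$ with respect to its axis is $\lambda_1(X)$.

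\begin{lemma}\label{lem_slide}
Let $P$ be a path parametrized by $[0,1]$. For $0\leq s\leq t\leq1$, let
$P_{s,t}$ be the subpath that corresponds to $[s,t]$.
\begin{enumerate}
\item\label{slide_1}
$\lambda_2(P_{s,t})$ is a continuous function of $(s,t)$.
\item\label{slide_2}
If all pieces of $P$ are flat, then they all have the same axis.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the fact that $\lambda_2$ is monotone under inclusion.

Statement \ref{slide_1}. The function is an infimum of continuous
functions, so it is upper semicontinuous. Lower semicontinuity is trivial
where $s=t$. Let $s<t$ and $0<\delta<1$. As $\varepsilon\to0$, the convex
hull of $P_{s+\varepsilon,t-\varepsilon}$ converges from inside to that
of $P_{s,t}$. So for small $\varepsilon$ it contains a copy of the latter
scaled by $1-\delta$. Hence
$\lambda_2(P_{s',t'})\geq(1-\delta)\lambda_2(P_{s,t})$ whenever
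$|s'-s|\leq\varepsilon$ and $|t'-t|\leq\varepsilon$.

Statement \ref{slide_2}. Let $Z$ be the set of pairs $(s,t)$ for which
$P_{s,t}$ is a piece. By Statement \ref{slide_1}, $Z$ is compact. For
each $s$, the values $t$ with $(s,t)\in Z$ form an interval. This
interval is nonempty exactly when $\lambda_2(P_{s,1})\geq h$, and such
values $s$ also form an interval. Hence $Z$ is connected. The pieces with
axis $\pm f$ are defined in $Z$ by the open condition $w_f(P_{s,t})<h$.
These open sets partition $Z$, so at most one of them is nonempty.
\end{proof}

We now show that the region $U=\{p: u(p)\leq16h+1\}$ has area at least
$h^2/24$. If some walk in $T$ on which $u\leq 2h$ has a piece that is not
flat, this follows at once from Lemma~\ref{lem_hull}. So we assume that
all pieces of all such walks are flat.

Let $P$ be a closed walk from $o$ that visits exactly the vertices with
$u\leq h$. For every form $f$, it visits the vertices of an $f$-climb of
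$h$ steps from $o$. Thus $\lambda_2(P)\geq\lambda_1(P)\geq h$, and $P$
has a piece by Lemma~\ref{lem_slide}(\ref{slide_1}). Let $f$ be the axis
of this piece. Let $Q$ be an $f$-climb of $2h$ steps from $o$. By
Lemma~\ref{lem_slide}(\ref{slide_2}), every piece of the concatenation
$PQ$ has axis $f$.

Starting from $o$, cut consecutive pieces $X_1,\ldots,X_k$ off $Q$ until
the remainder has $\lambda_2<h$. The process ends because sufficiently
short paths have $\lambda_2<h$. The remainder extends backward to a piece
of $PQ$, so its width with respect to $f$ is less than $h$. Since $f$
increases along $Q$ by at least $2h$, we get
\[
\sum_i\lambda_1(X_i)=\sum_i w_f(X_i)>h.
\]
For the same reason, the convex hulls of the $X_i$ lie in parallel strips
with disjoint interiors. Applying Lemma~\ref{lem_hull} to each $X_i$ with
$j=2h$ shows that $U$ has area at least $h^2/24$.

Every triangle that meets $U$ has all its vertices within distance
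$16h+2$ of $o$. A set of $n$ vertices spans at most $2n$ triangles of
$T$, whose total area is at most $n$. So at least $h^2/24$ vertices are
within distance $16h+2$ of $o$. For an integer $r\geq100$, we take
$h=\lfloor(r-3)/16\rfloor\geq r/20$ and obtain at least $(r/100)^2$
vertices at distance less than $r$. For $r<100$, the vertex $o$ alone
gives this many. We have proved the growth bound.

\begin{theorem}\label{thm_growth}
Let $T$ be a locally finite straight-line triangulation of the plane with
vertex set $\mathbb{Z}^2$. For every vertex $o$ and integer $r\geq1$, at
least $(r/100)^2$ vertices are at distance less than $r$ from $o$ in $T$.
\end{theorem}

\section{An Embedding Scheme for Grid Drawings}\label{sec_upper}

In this section, a {\em disk} is a simple plane graph whose outer face is
bounded by a cycle, the {\em boundary}, and whose inner faces are
triangles. A {\em chord} is an inner edge with both ends on the boundary.

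\begin{definition}\rm
A disk is {\em thick} if the following holds for every vertex $v$ and
integer $r\geq1$. If no boundary vertex is at distance less than $r$ from
$v$, then at least $(r/100)^2$ vertices are at distance less than $r$
from $v$.
\end{definition}

A disk with $t$ triangles has at most $t$ interior vertices, since each
of them is on at least three triangles. So in a thick disk, every vertex
is within distance $100\sqrt t$ of the boundary.

Some boundary vertices of a disk may be {\em marked}. A {\em layout} of
the disk is a minor model in a rectangular grid together with a {\em
terminal} in the branch set of each marked vertex. The terminals must lie
on the border of the grid, avoid its corners, and have the same clockwise
order as the marked vertices. For real numbers $W$ and $H$, the disk {\em
fits in} $W\times H$ if it has a layout with at most $W$ columns and at
most $H$ rows. By rotation, the roles of $W$ and $H$ are interchangeable.

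We take disks apart with two operations.

{\em Slitting}: Let $xy$ be an edge with $x$ on the boundary and $y$ in
the interior. Open the disk along $xy$. The vertex $x$ is replaced by two
copies $x',x''$, and the new boundary contains the path $x',y,x''$. Mark
both copies.

{\em Cutting}: Separate the disk along a chord into two disks, each of
which keeps a copy of the chord. Mark all four copies of its ends.

Both operations preserve thickness. Indeed, identifying the copies maps
an interior vertex of a new disk to an interior vertex of the old one,
and maps its neighbors onto the neighbors of that vertex. So a ball that
avoids the new boundary is mapped onto a ball of the same radius that
avoids the old boundary.

\begin{lemma}\label{lem_undo}
The two operations can be undone at the following costs.
\begin{enumerate}
\item\label{undo_1}
If slitting $D$ gives a disk that fits in $W\times H$, then $D$ fits in
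$(W+2)\times(H+2)$.
\item\label{undo_2}
If cutting $D$ gives disks that fit in $W_1\times H$ and $W_2\times H$
and have $z$ marked vertices in total, then $D$ fits in
$(W_1+W_2+4z+4)\times(H+4z+4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To {\em frame} a layout, we surround its grid with a new border and
extend each terminal one step outward to it. This adds two rows and two
columns. Apart from the terminals, the new border is unused. We may use
it to {\em slide} one terminal to a new position without passing another
terminal, by adding a border path to its branch set. Alternatively, we
may use it to {\em merge} the branch sets of two consecutive terminals.
Terminals that are no longer required are simply forgotten.

Statement \ref{undo_1}. Since $y$ is unmarked, the terminals of $x'$ and
$x''$ are consecutive. We frame once and merge them.

Statement \ref{undo_2}. Consider a layout with terminals
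$\tau_1,\ldots,\tau_k$ in clockwise order, where $\tau_1$ is prescribed.
We claim that $2k$ framings suffice to bring them to the top side in this
order from left to right. After $k$ framings, the top side has $k$
consecutive free positions that are not corners. Number them
$1,\ldots,k$ from left to right. Clockwise from these positions, the
terminals appear as $\tau_{j+1},\ldots,\tau_k,\tau_1,\ldots,\tau_j$ for
some $j$. For $i=j+1,\ldots,k$, slide $\tau_i$ counterclockwise to
position $i$. Then, for $i=j,\ldots,1$, slide $\tau_i$ clockwise to
position $i$. No slide passes another terminal, which proves the claim.

Let $ab$ be the chord. Name its ends so that the marked vertices of the
two disks, in clockwise order, are $a',\ldots,b'$ and $b'',\ldots,a''$.
Bring the terminals to the top sides in these orders, and put the two
grids side by side with their top sides aligned. With two more framings,
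merge $b'$ with $b''$ and $a''$ with $a'$.
\end{proof}

\begin{lemma}\label{lem_divide}
There is an absolute constant $\kappa\geq1$ with the following property.
Let $D$ be a thick disk with $t\geq2$ triangles and $z$ marked vertices.
Then there are at most four thick disks $D_i$, with $t_i$ triangles and
$z_i$ marked vertices, that satisfy these statements.
\begin{enumerate}
\item\label{divide_1}
$\sum_i t_i=t$, and $t_i\leq\frac34t$ for each $i$.
\item\label{divide_2}
$\sum_i z_i\leq z+\kappa\sqrt t$, and $z_i\leq\frac23z+\kappa\sqrt t$ for
each $i$.
\item\label{divide_3}
If each $D_i$ fits in $W_i\times H$, then $D$ fits in
$(\sum_iW_i+\mu)\times(H+\mu)$, where $\mu=\kappa(z+\sqrt t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join each interior vertex to a neighbor that is closer to the boundary.
This gives a forest $F$ rooted at the boundary, of depth at most
$100\sqrt t$. Slitting all edges of $F$, from the roots onward, would
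leave a disk without interior vertices. Therefore the triangles of $D$,
made adjacent across the inner edges not in $F$, form a tree $Y$ of
maximum degree at most three.

Consider any tree with at least two nodes and maximum degree at most
three, whose nodes have weights in $[0,\omega]$ with sum $S$. It has a
node all of whose branches weigh at most $S/2$, and the heaviest of these
branches weighs at least $(S-\omega)/3$. So deleting one edge leaves two
parts of weight at most $(2S+\omega)/3$ each.

We first apply this to $Y$ with unit weights. Each part has at most
$\lfloor(2t+1)/3\rfloor\leq\frac34t$ nodes. Next, we assign each marked
vertex to one incident triangle, and weight each triangle by the number
of vertices assigned to it. We divide again each part that has at least
two nodes. Altogether at most three edges of $Y$ are deleted, and every
resulting part has weight at most $\frac23z+3$.

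Let $E$ consist of the edges of $D$ that correspond to the deleted edges
of $Y$. We slit along the paths of $F$ from the boundary to the ends of
the edges in $E$. This takes at most $600\sqrt t$ slits and turns the
edges of $E$ into chords. We then cut these chords and obtain $|E|+1$
thick disks $D_i$. Each of the $|E|+1$ parts of $Y$ stays within one
disk, so the parts are exactly the triangle sets of the $D_i$. This
proves Statement \ref{divide_1}.

The operations create $O(\sqrt t)$ copies of vertices. A marked vertex of
$D_i$ is either such a copy or a marked vertex of $D$ assigned to a
triangle of $D_i$. This proves Statement \ref{divide_2}. For Statement
\ref{divide_3}, we undo the operations in reverse order by
Lemma~\ref{lem_undo}. Each of the at most three cuts costs $O(z+\sqrt t)$
rows and columns, and each slit costs two.
\end{proof}

The disks $D_i$ may have very different sizes, so the recursion has to
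handle rectangles of all shapes. Let $\alpha=100\kappa$ and
$\beta=100\alpha\kappa$. For a disk with $t$ triangles and $z$ marked
vertices, define
\[
\sigma=\alpha z+\beta\sqrt t,\qquad \Phi=(40\beta)^2\,t\log^2(2t).
\]

\begin{lemma}\label{lem_fit}
A thick disk fits in $W\times H$ whenever $W,H>\sigma$ and
$(W-\sigma)(H-\sigma)\geq\Phi+\sigma^2$.
\end{lemma}

\begin{proof}
We use induction on $t$. A single triangle fits in $3\times3$, since we
can divide the border into three paths that each contain the midpoint of
a side. This settles the case $t=1$ because $\sigma\geq3$.

Let $t\geq2$. We may assume that $(W-\sigma)(H-\sigma)=\Phi+\sigma^2$ and
that $W\geq H$. Then
\begin{equation}\label{eq_shape}
WH=\Phi+\sigma(W+H),\qquad H\leq2\sigma+\sqrt\Phi,\qquad
W\geq\sqrt\Phi\geq40\beta\sqrt t.
\end{equation}
Take the disks $D_i$ of Lemma~\ref{lem_divide}, and let $\sigma_i$ and
$\Phi_i$ be their parameters. We have $\sqrt{t_i}\leq0.87\sqrt t$ and
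$\sum_i\sqrt{t_i}\leq2\sqrt t$. So the choice of $\alpha$ and $\beta$
gives
\begin{equation}\label{eq_sigma}
\mu\leq0.01\sigma,\qquad\sigma_i\leq0.88\sigma,\qquad
\sum_i\sigma_i\leq\sigma+2\beta\sqrt t.
\end{equation}
Since $\log(2t_i)\leq\log(2t)-0.4$, we also have
$\Phi-\sum_i\Phi_i\geq0.4\,\Phi/\log(2t)=16\beta\sqrt t\sqrt\Phi$.
Together with (\ref{eq_shape}), this yields
\begin{equation}\label{eq_slack}
2\beta\sqrt t\,H\ \leq\ 4\beta\sqrt t\,\sigma+2\beta\sqrt t\sqrt\Phi
\ \leq\ 0.1\sigma W+\Phi-\sum_i\Phi_i.
\end{equation}

Let $H'=H-\mu$, which exceeds every $\sigma_i$. Let
$W_i=(\Phi_i+\sigma_iH')/(H'-\sigma_i)$. Then
$(W_i-\sigma_i)(H'-\sigma_i)=\Phi_i+\sigma_i^2$, so $D_i$ fits in
$W_i\times H'$ by induction. By (\ref{eq_sigma}), (\ref{eq_slack}) and
(\ref{eq_shape}),
\[
\sum_iW_i\ \leq\ \frac{\Phi+\sigma H+0.1\sigma W}{H-0.89\sigma}
\ =\ W-\frac{0.01\sigma W}{H-0.89\sigma}\ \leq\ W-\mu.
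\]
By Lemma~\ref{lem_divide}(\ref{divide_3}), the disk fits in $W\times H$.
\end{proof}

Now let $G$ have a polyline grid drawing of area $A\geq2$. Take a
nondegenerate axis-parallel lattice rectangle $R$ that contains the
drawing and has $O(A)$ lattice points. Subdivide the edges of $G$ and the
sides of $R$ at all lattice points on them. Complete the result to a
straight-line triangulation $D$ of $R$ whose vertices are all the lattice
points of $R$. The disk $D$ has $t=O(A)$ triangles and contains a
subdivision of $G$.

We extend $D$ to a triangulation of $\mathbb{Z}^2$ by dividing each unit
square outside $R$ along a diagonal. A ball of $D$ that avoids the
boundary is also a ball of this triangulation. So $D$ is thick by
Theorem~\ref{thm_growth}. Applying Lemma~\ref{lem_fit} with $z=0$ and
$W=H=2\sigma+\sqrt\Phi=O(\sqrt A\log A)$ establishes the upper bound.

\begin{theorem}\label{thm_upper}
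Every graph that has a polyline grid drawing of area $A\geq2$ is a minor
of a square grid with $O(A\log^2A)$ vertices.
\end{theorem}

\section{A Matching Lower Bound for Straight-Line Drawings}
\label{sec_lower}

This section draws a family of disjoint cycles that must be long in every
model. The construction exploits the fact that any number of disjoint
segments can run along a strip of width one.

A {\em block} of {\em order} $m$ is an axis-parallel square spanned by
$3^m\times3^m$ lattice points. A block of order $0$ is a single point.
For $M=3^d$ with $d\leq m$, the lattice points of the block are
partitioned into $M\times M$ subblocks of order $m-d$. Subblock $(i,j)$
is in the $i$-th row from the top and the $j$-th column from the left.
Adjacent rows, and adjacent columns, are separated by an open strip of
width one, called a {\em street}.

Suppose that two subblocks lie in adjacent columns and that each has $w$
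specified lattice points on the side facing the street between these
columns. To {\em link} the subblocks is to join these points, in their
order from top to bottom, by $w$ segments. The segments are disjoint, and
apart from their ends they lie in the street. Subblocks in adjacent rows
are linked in the same manner.

To pass from a horizontal street to a vertical one, we use an {\em
elbow}. An elbow occupies a block. It consists of lattice polygonal
paths, called {\em wires}, from the top side of the block to its right
side, and it declares certain disjoint smaller blocks {\em free}.
Rotating it gives elbows for the other pairs of adjacent sides. For
$r\geq0$ and $d\geq2$, the elbow $E(r,d)$ occupies a block of order $r$
and is defined recursively.

{\em Case 1}: $r<d$. The wires are the $3^r$ nested L-shaped grid paths
around the top right corner; the innermost one is the corner itself. No
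block is free.

{\em Case 2}: $r\geq d$. Let $M=3^d$, and divide the block into
$M\times M$ subblocks. For each $i=1,\ldots,M-2$, place three copies of
$E(r-d,d+1)$ as follows:
\begin{itemize}
\item in subblock $(1,i)$, from the top side to the right side;
\item in subblock $(M-i,i+1)$, from the left side to the bottom side;
\item in subblock $(M-i+1,M)$, from the top side to the right side.
\end{itemize}
Link the wire ends of the first copy to those of the second, and the wire
ends of the second to those of the third. The free blocks are the unused
subblocks and the free blocks of all the copies.

The {\em deficit} of a lattice point in $E(r,d)$ is $r-k$ if the point
lies in a free block of order $k$. It is $r$ if the point lies in no free
block.

\begin{lemma}\label{lem_elbow}
The elbow $E(r,d)$ has the following properties.
\begin{enumerate}
\item\label{elbow_1}
Its wires are simple, pairwise disjoint, and disjoint from its free
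blocks.
\item\label{elbow_2}
It has at least $(1-3^{1-d})3^r$ wires.
\item\label{elbow_3}
The average deficit of its lattice points is at most $2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are clear in Case 1. In Case 2, we use induction on
$r$.

Statement \ref{elbow_1}. The links use distinct streets and meet
subblocks only at their ends. So it suffices to compare links in
perpendicular streets. The first link with index $i$ runs between columns
$i$ and $i+1$, from row $1$ to row $M-i$. The second link with index $j$
runs between rows $M-j$ and $M-j+1$, from column $j+1$ to column $M$. A
crossing would require both $j+1\leq i$ and $M-j+1\leq M-i$, which is
impossible.

Statement \ref{elbow_2}. The number of wires is at least
\[
(M-2)(1-3^{-d})3^{r-d}=(1-2\cdot3^{-d})(1-3^{-d})3^r\geq(1-3^{1-d})3^r.
\]

Statement \ref{elbow_3}. A point of an unused subblock has deficit $d$. A
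point of one of the copies has deficit $d$ plus its deficit in that copy.
The copies contain at most a fraction $3/M\leq\frac13$ of the points. So
the average is at most $d+\frac23(d+1)\leq2d$.
\end{proof}

Next we define a {\em pattern} of order $m$, which is a family of
disjoint simple lattice polygons in a block of order $m$. The pattern of
order $0$ is empty. For $m\geq1$, divide the block into $3\times3$
subblocks, and place four copies of $E(m-1,2)$ as follows:
\begin{itemize}
\item in subblock $(3,2)$, from the top side to the right side;
\item in subblock $(2,3)$, from the left side to the top side;
\item in subblock $(1,2)$, from the bottom side to the left side;
\item in subblock $(2,1)$, from the right side to the bottom side.
\end{itemize}
Link each copy to the next in this cyclic order. The four links pass
through four different street crossings, so they do not cross one
another. The wires and links therefore form disjoint simple polygons,
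which we call the {\em walls}. Finally, put a pattern of the appropriate
order in each of the other five subblocks and in each free block of the
four elbows. These patterns are the {\em children}. The pattern of order
$m$ consists of its walls and the polygons of its children.

\begin{lemma}\label{lem_wall}
A pattern of order $m\geq1$ has at least $\frac23\cdot3^{m-1}$ walls.
Each of them encloses the central subblock.
\end{lemma}

\begin{proof}
Consider the ray that starts at the bottom right corner of the central
subblock and runs diagonally down and to the right. It crosses each
segment of the link from $(3,2)$ to $(2,3)$ once, always in the same
sense, and meets no other part of a wall. So the winding number of a wall
about the central subblock is the number of such segments on it. This
number is at least $1$ by construction, and at most $1$ because the wall
is simple. Hence every wall encloses the central subblock, and there are
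as many walls as $E(m-1,2)$ has wires. The count follows from
Lemma~\ref{lem_elbow}(\ref{elbow_2}).
\end{proof}

We can now define the graph. Let $s=3^m$. Place two patterns of order $m$
side by side in $[1,2s]\times[1,s]$. Enclose them in the triangle with
corners $(0,0)$, $(4s,0)$ and $(0,4s)$. Take as vertices these three
corners and the lattice points on the polygons. Add straight edges until
all faces are triangles, and call the result $G_m$. Its drawing is
straight-line and has area at most $25\cdot9^m$. For $m\geq1$, the graph
$G_m$ is maximal planar with more than three vertices, and so it is
triconnected.

Consider any model of $G_m$ in a grid. Keep a spanning tree of each
branch set and one grid edge for each edge of $G_m$. Every cycle $C$ of
$G_m$ then determines a cycle $\widehat C$ of the grid, and disjoint
cycles determine disjoint cycles. Contracting the trees gives an
embedding of $G_m$ in the sphere. By Whitney's theorem \cite{Whitney32},
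a triconnected planar graph has only one such embedding up to
homeomorphism. So two vertices not on $C$ are on the same side of $C$ in
the drawing exactly when their branch sets are on the same side of
$\widehat C$.

For a polygon $C$ of either pattern, let $\Delta(C)$ be the side of
$\widehat C$ on the sphere that avoids the branch set of $(0,0)$. If $C$
encloses a polygon $C'$ in the drawing, then $\widehat{C'}$ lies in
$\Delta(C)$. If $C$ belongs to the left pattern and $C'$ to the right
one, then neither encloses the other, and so $\Delta(C)$ and $\Delta(C')$
are disjoint. Hence, for at least one of the two patterns, no $\Delta(C)$
contains the point at infinity. We fix such a pattern. Within it, if $C$
encloses $C'$ in the drawing, then $\widehat C$ encloses $\widehat{C'}$
in the grid.

For this pattern or any of its descendants $\Pi$, let $L(\Pi)$ be the
total number of grid vertices on the cycles $\widehat C$ with $C\in\Pi$.
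Let $c=1/41$.

\begin{lemma}\label{lem_length}
If $\Pi$ has order $k$, then $L(\Pi)\geq c^2k^29^k$.
\end{lemma}

\begin{proof}
We use induction on $k$. The claim is trivial for $k=0$. It holds for
$k=1$ because $\Pi$ then has a wall. Let $k\geq2$.

We first count the vertices that come from the children. For a lattice
point $p$ in the block of $\Pi$, let $\delta(p)=k-j$ if $p$ lies in the
block of a child of order $j$, and let $\delta(p)=k$ otherwise. Outside
the elbows, $\delta(p)=1$. In an elbow, $\delta(p)$ is $1$ plus the
deficit of $p$. By Lemma~\ref{lem_elbow}(\ref{elbow_3}), the average of
$\delta$ is at most $1+\frac49\cdot4<3$. A block of order $j$ has $9^j$
lattice points. So by induction, the children contribute at least
\[
c^2\sum_p(k-\delta(p))^2\ \geq\ c^2\sum_p(k^2-2k\delta(p))
\ \geq\ c^2(k^2-6k)9^k.
\]

We next count the vertices that come from the walls. A grid cycle whose
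bounding box has side lengths $a$ and $b$ encloses at most $ab$ grid
vertices and has length at least $2(a+b)\geq4\sqrt{ab}$. Let $C$ be a
wall and $\Pi'$ the central child. By Lemma~\ref{lem_wall}, $\widehat C$
encloses at least $L(\Pi')$ grid vertices. So its length is at least
$4\sqrt{L(\Pi')}\geq4c(k-1)3^{k-1}$. The walls together contribute at
least
\[
\frac23\cdot3^{k-1}\cdot4c(k-1)3^{k-1}\ =\ \frac{8}{27}\,c(k-1)9^k
\ \geq\ \frac4{27}\,ck9^k\ \geq\ 6c^2k9^k.
\]
All the cycles counted are disjoint, and the two contributions add up to
the claimed bound.
\end{proof}

Given a large $A$, we choose the largest $m$ with $25\cdot9^m\leq A$.
Lemma~\ref{lem_length} with $k=m$ then gives the lower bound.

\begin{theorem}\label{thm_lower}
For every sufficiently large $A$, there is a graph with a straight-line
grid drawing of area at most $A$ such that each of its minor models in a
grid uses $\Omega(A\log^2A)$ grid vertices. Hence
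Theorem~\ref{thm_upper} is optimal up to a constant factor.
\end{theorem}

{\it Remark.} Every planar graph of treewidth at least $6k$ has the
$k\times k$ grid as a minor \cite{RST94}. By Theorem~\ref{thm_upper}, if
$G$ has a polyline grid drawing of area $A$, then every planar graph with
no $G$ minor has treewidth $O(\sqrt A\log A)$. The $k\times k$ grid has
treewidth $k$ for $k\geq2$, so Theorem~\ref{thm_lower} shows that this
bound cannot be improved in terms of $A$.

\section{Open Problems}\label{sec_open}
Several related questions remain. The constant in
Theorem~\ref{thm_growth} is certainly far from optimal, and we do not
know which lattice triangulations have the smallest balls. The graphs
$G_m$ have large treewidth, and we have not controlled their degrees. It
would be useful to identify natural classes of graphs or drawings for
which a grid with $O(A)$ vertices does suffice. Finally, we have not
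tried to optimize the time needed to construct the model in
\S\ref{sec_upper}. One may ask whether a model of size $O(A\log^2A)$ can
be computed from a drawing in time proportional to that size.

\end{document}
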